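\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\bx}{\mathbf x}
\newcommand{\bn}{\mathbf n}
\newcommand{\bP}{\mathbf P}
\newcommand{\DD}{\mathcal D}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[thm]
\numberwithin{equation}{section}

\title[Instability of the round sphere]
{Sobolev instability of the round sphere under skew mean curvature flow in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

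\begin{document}

\begin{abstract}
The skew mean curvature flow moves a surface in $\R^4$ with velocity equal to its mean curvature vector turned by a right angle. Its basic closed solution is the round sphere, which travels at constant speed and is linearly stable. In this article, we prove that the sphere is nonlinearly unstable in $H^s$ for every large $s$: arbitrarily small smooth perturbations can become arbitrarily large.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The skew mean curvature flow (SMCF) is the quasilinear Schr\"odinger flow of codimension two submanifolds which models vortex membranes. Near a plane, its small solutions are controlled by dispersive decay. A closed surface has no such decay. In this article, we study the long time behavior of the flow near the simplest closed solution, the round sphere.

\subsection{The (SMCF) equations}
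A family of immersions $F(t):\Sigma\to\R^4$ of an oriented surface solves (SMCF) if
\begin{equation}\label{smcf}
(\partial_tF)^\perp=J\mathbf H ,
\end{equation}
where $\mathbf H$ is the mean curvature vector and $J$ is the positive rotation by $\pi/2$ in the normal plane. The same law makes sense for $d$ dimensional submanifolds of $\R^{d+2}$, and for $d=1$ it is the vortex filament equation. It describes concentrated vorticity in ideal fluids (Shashikanth \cite{Sh}, Khesin \cite{Kh}) and in superfluids (Jerrard \cite{Je}). It is also the Hamiltonian flow of the area, see Haller-Vizman \cite{HV}.

For perturbations of a plane, Huang-Tataru \cite{HT1,HT2,HT3} established low regularity local well-posedness. Small data global solutions were obtained by Li \cite{Li} and Huang-Li-Tataru \cite{HLT}. Recently Shao-Zhang-Zhou reached the critical Besov space for $d\geq3$ in \cite{SZZ1}, and found the sharp local threshold for $d=2$ in \cite{SZZ2}.

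Less is known for closed submanifolds. Song-Sun \cite{SS} and Song \cite{So} proved local existence and uniqueness, and Khesin-Yang \cite{KY} found products of spheres which collapse in finite time when $d\geq3$. Song \cite{So} asked whether a smallness condition leads to global well-posedness.

\subsection{The sphere and its frequencies}
Among closed surfaces, the natural small data are the perturbations of $\Sp\subset\R^3\times\{0\}$. This sphere translates with speed $2$ along the fourth axis. By Almgren's isoperimetric inequality \cite{Al} it has the least area among surfaces with the same momentum, and both quantities are conserved. Thus it is stable at the energy level, a fact which underlies \cite{Je}.

Modulo symmetries, the linearized flow at the sphere is bounded in every Sobolev space. It rotates the spherical harmonics of degree $k\geq2$ with frequency
\begin{equation}\label{freq}
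\om_k=\sqrt{N_k^2-1}=N_k-\frac1{2N_k}+O(N_k^{-3}),\qquad N_k=k^2+k-1 .
\end{equation}
These frequencies have no nontrivial resonances of order three or four, see Lemma~\ref{l:pell}. For $d=1$ the corresponding solution is the circle. There the Hasimoto transform gives uniform Sobolev bounds for all time; see also Aiki-Higaki \cite{AH} for its orbital stability. One might therefore expect the sphere to be stable in smooth topologies.

\subsection{The main result}
We show that it is not. We write nearby surfaces as radial graphs
\begin{equation}\label{graph}
F(\bx)=(r(\bx)\bx,\,p(\bx))\in\R^3\times\R,\qquad \bx\in\Sp .
\end{equation}
We measure growth by the traceless second fundamental form $\mathring{\mathbf h}$, which is independent of all coordinate choices and vanishes on every round sphere.

\begin{thm}[Instability of the sphere]\label{t:main}
There is $s_0$ with the following property. For every integer $s\geq s_0$ and all $\delta,\Lambda>0$, there is a smooth solution $\Sigma_t\subset\R^4$, $0\leq t\leq T$, of \eqref{smcf} such that $\Sigma_0$ is a radial graph and
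\[
\|(r-1,p)(0)\|_{H^s(\Sp)}\leq\delta,\qquad
\|\mathring{\mathbf h}\|_{H^{s-2}(\Sigma_T)}\geq\Lambda .
\]
Moreover, each $\Sigma_t$ is a translate of a radial graph with $\|(r-1,p)\|_{H^{s-1}}\leq\delta$.
\end{thm}

\begin{rem}
Hence no $H^s$ neighborhood of the sphere admits an $H^s$ bound which is uniform in time, in contrast with the small data theory near planes. The theorem does not produce a singularity or a single unbounded orbit. We treat only $d=2$, and we make no attempt to optimize $s_0$.
\end{rem}

Growth of Sobolev norms on compact domains is a problem emphasized by Bourgain \cite{Bo}. The model result is that of Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT} for the cubic NLS on $\mathbb T^2$, which relies on exact resonances; see also Hani \cite{Ha}. Giuliani-Guardia \cite{GG} used quasi-resonances on irrational tori. For quasilinear equations, growth was obtained by Maspero-Murgante \cite{MM}, Langella-Maspero-Murgante-Terracina \cite{LMMT} and Cacchi\`o-Giuliani-Iandoli-Scandone \cite{CGIS}. Kehle-Moschidis \cite{KM} proved it for a wave equation on Schwarzschild-AdS with a generic mass.

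Our problem has neither low order resonances nor a mass or a lattice that could be adjusted. We create the resonances using the solution itself: its low modes deform the metric, and this shifts the high frequencies at top order.

The closest scheme is that of Guardia-Hani-Haus-Maspero-Procesi \cite{GHHMP}, who diagonalize the flow around finite gap tori of NLS and obtain growth for $s<1$. The use of amplitudes as parameters comes from KAM theory, as in Kuksin-P\"oschel \cite{KP}. Our linear normal form uses Weinstein's averaging method \cite{We}, in the time dependent form of Bambusi-Gr\'ebert-Maspero-Robert \cite{BGMR}; see Delort \cite{De} for quasilinear normal forms on spheres. The final transfer uses the spin chain of Christandl-Datta-Ekert-Landahl \cite{CDEL}.

\subsection{An overview of the paper}
In Section~\ref{s:gauge} we fix the gauge and write \eqref{smcf} as a Hamiltonian system for the spherical harmonic coefficients. Our solutions depend on a large parameter $\ka$ and have four components:
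\begin{itemize}
\item The \emph{signal modes} $a_0,\dots,a_n$, whose degrees increase from about $\ka/G$ to $\ka$.
\item The \emph{pump modes} $b_0,\dots,b_{n-1}$, of degree about $\ka/\sqrt n$, which supply the energy.
\item One \emph{bridge mode} of degree $j\approx\ka^\theta$, with $\theta$ small.
\item The \emph{tuning modes}, of fixed degrees $\ell_1,\dots,\ell_n$.
\end{itemize}
The signal climbs through the interactions $a_i+b_i\to a_{i+1}+j$. The bridge is needed because all $N_k$ are odd, so that three high modes are never close to resonance. With the bridge the integer parts in \eqref{freq} can be matched. A mismatch of size $j^{-2}$ remains, and the $n$ tuning amplitudes cancel it exactly in all $n$ interactions.

Section~\ref{s:not} contains the parameters and the small divisor bounds. In Section~\ref{s:nf} we construct the normal form, and in Section~\ref{s:shift} we compute the frequency shifts. In Section~\ref{s:chain} we choose the chain, estimate its couplings and classify the competing resonances. The growth is proved in Section~\ref{s:growth}. In the last section we return to the moving surfaces.

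\section{The Hamiltonian equations and the gauge choice}\label{s:gauge}

The goal of this section is to write the flow near the sphere as a Hamiltonian system with an elliptic equilibrium, and to restate the main result in that form.

\subsection{Canonical variables}
For a graph \eqref{graph} set $q=(r^3-1)/3$. The area is
\[
\mathcal A(q,p)=\int_{\Sp}\Big(r^4+r^2(|\nabla r|^2+|\nabla p|^2)+|\nabla r|^2|\nabla p|^2-(\nabla r\cdot\nabla p)^2\Big)^{1/2}.
\]
For two variations $F',F''$, the density $(JF'^\perp\cdot F''^\perp)\,d\mu_g$ is the determinant of $F'$, $F''$ and the tangent frame. With the appropriate orientation this gives
\begin{equation}\label{sympl}
\int JF'^\perp\cdot F''^\perp\,d\mu_g=\int_{\Sp}q'p''-p'q'' .
\end{equation}
Hence \eqref{smcf} reads $\partial_tq=\delta\mathcal A/\delta p$, $\partial_tp=-\delta\mathcal A/\delta q$. The translations of $\R^4$ are generated by the conserved quantities
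\[
\int_{\Sp}q,\qquad \bP=\frac12\int_{\Sp}r^2\nabla p\in\R^3 .
\]

\subsection{The gauge}
Let $E_k$ be the space of spherical harmonics of degree $k$, on which $-\Delta=\lambda_k=N_k+1$. Let $\Pi$ be the projection onto $\bigoplus_{k\geq2}E_k$. We consider surfaces with $\int q=0$ and $\bP=0$. We choose the origin so that $\int p=0$ and the $E_1$ component of $q$ vanishes.

The independent variable is then $u=(q,\Pi p)$. The equation $\bP=0$ is linear in $p$, and it determines the $E_1$ component $p_*(u)=O(u^2)$. We set
\[
H(u)=\mathcal A(q,\Pi p+p_*(u))-4\pi .
\]
This function is $O(3)$ invariant and analytic near $0$ in $H^6$. Its Hamiltonian vector field $X_H$ is analytic from $H^6$ to $H^4$. Expanding, we find
\begin{equation}\label{H23}
H=\frac12\int\big(|\nabla q|^2-2q^2+|\nabla p|^2\big)+\int\Big(\frac43q^3+q^2\Delta q\Big)+O(u^4).
\end{equation}
The following lemma is proved in Section~\ref{s:rec}.

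\begin{lemma}\label{l:local}
Smooth data which are small in $H^6$ generate a smooth solution of $\partial_tu=X_H(u)$. It persists as long as it is small in $H^6$, and it keeps the $O(3)$ symmetries of the data. After a time dependent translation, the corresponding graphs solve \eqref{smcf}.
\end{lemma}

\subsection{Complex coordinates}
Let $M$ be a large integer. We only consider functions which are even and $2\pi/M$ periodic in the longitude $\varphi$. They have a real orthonormal basis $Y_\al\in E_k$, proportional to $\cos m\varphi$ and indexed by the \emph{modes}
\[
\al=(k,m),\qquad k\geq2,\quad 0\leq m\leq k,\quad m\in M\Z .
\]
We call $k=k_\al$ the \emph{level} of the mode, and from now on reserve the word degree for polynomials. A mode is \emph{zonal} if $m=0$. Every mode of level less than $M$ is zonal. Set
\[
u_\al=\frac{\sigma_kq_\al+i\sigma_k^{-1}p_\al}{\sqrt2},\qquad \sigma_k=(1-2/\lambda_k)^{1/4},\qquad \|u\|_{H^s}^2=\sum k_\al^{2s}|u_\al|^2 .
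\]
Then the equation becomes
\begin{equation}\label{ham}
i\partial_tu_\al=\partial H/\partial\bar u_\al,\qquad H=\sum\om_{k_\al}|u_\al|^2+O(u^3).
\end{equation}
By rotation invariance, the Taylor monomials of $H$ obey two \emph{selection rules}:
\begin{itemize}
\item[(S1)] the level of each factor is at most the sum of the other levels;
\item[(S2)] the numbers $m$ of the factors satisfy $\sum\pm m=0$ for some choice of signs.
\end{itemize}
Both rules are preserved by Poisson brackets. For maps and vector fields, we count the output mode as one of the factors.

Now we can restate the main result.

\begin{thm}[Instability in the good gauge]\label{t:gauge}
Let $s\geq s_0$ be real and $0<\delta<\Lambda$. Then \eqref{ham} has a smooth solution on some interval $[0,T]$ with
\[
\|u(0)\|_{H^s}\leq\delta,\qquad\|u(T)\|_{H^s}\geq\Lambda,\qquad\sup_{[0,T]}\|u\|_{H^{s-1}}\leq\delta .
\]
\end{thm}

\section{Parameters, notations and small divisors}\label{s:not}

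The parameters are chosen in the following order.
\begin{enumerate}
\item A small absolute constant $\theta>0$, and $R_1=\lceil5/\theta\rceil$.
\item The index $s\geq s_0(\theta)$, the numbers $\delta,\Lambda$, and $R=\lceil20s/\theta\rceil$.
\item A large number $G$, and then a large integer $n$.
\item Distinct primes $\ell_1,\dots,\ell_n>R^2$, and then a small number $\chi>0$.
\item Integers $\ka\to\infty$, $M=\chi\ka+o(\ka)$ and $j\approx\ka^\theta$, with $j/2$ prime.
\end{enumerate}
Implicit constants may depend on (1)--(4), and $o(1)$ refers to $\ka\to\infty$. Constants $c_G,C_G$ depend only on $G$. In the expression $j^C$ the exponent is absolute. In $\ka^C$ it depends only on $\theta$. In particular these exponents do not depend on $s$ or $n$.

We use the scales
\begin{equation}\label{scales}
\ep=\frac1{\ka j},\qquad\be=j^{-s-1},\qquad\eta=\ka^{-s},\qquad K=\ka j^{3/4}.
\end{equation}
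The first three are the amplitudes of the tuning modes, of the bridge, and of the signal and pump modes. The last is the level up to which we use the normal form. Note that
\[
\ep K=j^{-1/4},\qquad K^{-2s}=\eta^2j^{-3s/2},\qquad \be^{R_1}+j^{-R/4}\lesssim\eta^5 .
\]

We split $u=(\zeta,v)$ and $v=(\rho,z)$. Here $\zeta\in\mathbb C^n$ consists of the modes $(\ell_i,0)$, $\rho$ is the mode $(j,0)$, and $z$ consists of all other modes. The tuning actions are $I_\ell=|\zeta_\ell|^2$. Norms without a subscript are $L^2$ norms.

The \emph{divisor} of a monomial is the sum of the frequencies of its unbarred factors minus the sum for its barred factors. Its \emph{harmonic} $\gamma\in\Z^n$ is the exponent of $\zeta$ minus the exponent of $\bar\zeta$.

Write $\om_k=y\sqrt D$ with $y\in\mathbb N$ and $D>1$ squarefree. We call $D$ the \emph{class} of $k$.

\begin{lemma}\label{l:pell}
Suppose that $\sum\pm\om_{k_i}\in\Z$, and that each class $D$ contributes at most $\max(4,2\sqrt D)$ terms. Then the terms cancel in pairs.
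\end{lemma}

\begin{proof}
Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$. So the sum over each class vanishes. Let $k<l$ have class $D$. Then $N_k+\om_k$ and $N_l+\om_l$ are units of norm one in $\Z[\sqrt D]$. Their quotient is $x+y\sqrt D$ with $x^2-Dy^2=1$ and $x,y\geq1$. Hence
\[
\om_l=x\om_k+y\sqrt DN_k>\max(3,2\sqrt D)\,\om_k .
\]
If some terms were left after cancelling pairs, the largest would dominate the others.
\end{proof}

Since $\om_k^2=(k-1)k(k+1)(k+2)$, the class of $\ell_i$ is divisible by $\ell_i$, and the class of $j$ is divisible by $j/2$. Thus Lemma~\ref{l:pell} applies to every monomial of degree at most $R+1$ with at most three $z$ factors.

\begin{lemma}[Small divisors]\label{l:div}
Consider a monomial of degree at most $R+1$ which obeys (S2) and is not a product of actions $|u_\al|^2$. Assume that it has at most two $z$ factors, or three $z$ factors and no $\rho$ factor. Then its divisor $D_0$ with respect to \eqref{freq} satisfies either $|D_0|\gtrsim1$, or else $|D_0|\gtrsim j^{-28}$ and all its levels are $O(j^2)$.
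\end{lemma}

\begin{proof}
By Lemma~\ref{l:pell} and (S2) we have $D_0\neq0$. Consider a sequence of such monomials with $\ka\to\infty$ and $D_0\to0$. We may assume that each level is constant or tends to infinity. By \eqref{freq}, the factors of constant level contribute an integer, so they cancel in pairs. For the remaining factors we obtain $\sum\pm N_k=0$.

Three odd numbers cannot satisfy this relation. The monomial is not a product of actions, so the relation must be $eN_j=\pm N_k$ or $eN_j=\pm N_k\pm N_l$, with $0<|e|\leq R+1$. This forces $k,l\lesssim j^2$. Then $D_0$ is a nonzero algebraic integer of degree at most $8$ whose conjugates are $O(j^4)$. Its norm is at least one in absolute value, which gives the bound.
\end{proof}

\section{The normal form}\label{s:nf}

We first construct a polynomial normal form. Then we show that it describes the true solution for as long as the $H^s$ norm is bounded.

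\subsection{Banded operators}
We call a classical pseudodifferential operator on $\Sp$ \emph{banded} if it commutes with the group $O(2)$ fixing the poles and changes levels by a bounded amount. We recall three standard facts, see \cite{We}. Let $\mathcal K=(-\Delta+1/4)^{1/2}$, which equals $k+1/2$ on $E_k$.

First, a classical symbol of $\mathcal K$ is a pseudodifferential operator of the same order. Second, the part of a banded operator $A$ which maps each $E_k$ to $E_{k+r}$ is a Fourier coefficient of $e^{it\mathcal K}Ae^{-it\mathcal K}$. By Egorov's theorem it is banded and of the same order. Third, suppose that $A$ has order $d$, and that the average of its principal symbol along the great circle with pole $\bn$ is $|\xi|^db(\bn_3)$, with $b$ an even polynomial. Then
\begin{equation}\label{diag}
(AY_{km},Y_{km})=k^db(m/k)+O(k^{d-1}).
\end{equation}
Indeed, the $r=0$ part of $A$ has the same principal symbol as $\mathcal K^db(\mathcal K^{-1}D_\varphi)$. The error is controlled by a fixed number of symbol seminorms.

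\subsection{The polynomial normal form}
Let $K'=R^3K$. Regarding $u$ and $\bar u$ as independent complex variables, we define
\[
\DD=\{|\zeta|<c/K,\ \|v\|_{H^6}<K^{-C_0}\},
\]
where $c$ is small and $C_0=C_0(\theta)$ is large.

\begin{prop}\label{p:nf}
There is an analytic canonical change of variables near $0$, which is independent of $\ka$, tangent to the identity and involves finitely many zonal modes, after which the following holds. There is a formal canonical transformation which obeys the selection rules. Let $\Psi$ and $\Phi$ be the truncations of this transformation and of its inverse to degree $R$ and to levels at most $K'$. Let $Z$ be the truncation of the transformed Hamiltonian to degree $R+1$ and to the same levels. Then:

a) $\Psi$ and $\Phi$ map $\DD$ into a fixed multiple of $\DD$, and $|Z|\lesssim\ka^C$ on $\DD$. On levels at most $K'$, both maps have the form
\begin{equation}\label{near-id}
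(\zeta,v)\mapsto(\zeta,U(\zeta)v)+O(\ka^C\|v\|^2),\qquad\|U(\zeta)-1\|\lesssim K|\zeta|,
\end{equation}
where $U(\zeta)$ changes levels by $O(1)$.

b) We have
\begin{equation}\label{Z}
Z=Z_0(I,|\rho|^2)+\sum_\al\mu_\al(I,|\rho|^2)|z_\al|^2+Z_4+Z_* .
\end{equation}
Each monomial of $Z_4$ has one $\rho$ factor and three $z$ factors. Each monomial of $Z_*$ has at least two $\rho$ factors and three $z$ factors, or at least four $z$ factors, or more than $R_1$ factors from $v$.

c) Set $\mu_j=\mu_{(j,0)}=\partial Z_0/\partial|\rho|^2$. There are banded operators $A_\ell$ of order two, independent of $\ka$, such that for all modes $\al=(k,m)$ in $v$ with $k\leq K'$,
\begin{equation}\label{mu}
\mu_\al=\om_k+\sum_\ell I_\ell(A_\ell Y_\al,Y_\al)+O(k^2|I|^2+\ka^C|\rho|^2).
\end{equation}
\end{prop}

\begin{proof}
We use finitely many Lie transforms with real generators, and work modulo monomials of degree greater than $R+1$. By (S1) every Taylor coefficient is a finite sum. Moreover, the intermediate levels in that sum do not exceed the sum of the levels of the monomial.

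\medskip
\emph{Step 1: Terms of degree at most one in $v$.} By (S1), these involve finitely many zonal modes. By Lemma~\ref{l:pell}, the usual Birkhoff procedure removes all of them except for a function $h(I)$. This is the preliminary change of variables. We keep the names $u$ and $H$ after it, and we denote by $\Theta(\zeta)$ the original coordinates of the point $(\zeta,0)$.

\medskip
\emph{Step 2: Terms quadratic in $v$.} Apart from finitely many modes, this part of $H$ is given by the Hessian of the original Hamiltonian at $\Theta(\zeta)$. Its Taylor coefficients in $\zeta$ are matrices of banded operators of order two. For a generator $S$ which is quadratic in $v$, the quadratic part of $\{S,H\}$ is an operator commutator plus $\{S,h\}$. The latter has the same order as $S$. We make three reductions, each by induction on the degree in $\zeta$.

(i) We remove the $vv$ and $\bar v\bar v$ terms. The divisors are $\om_k+\om_{k+r}+O(1)$, so the generators have order zero. The Hamiltonian remains of order two.

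(ii) We remove the $v\bar v$ terms which change the level. The divisors are $\om_{k+r}-\om_k+O(1)$ with $r\neq0$, so the generators have order one. All operators are now scalar, so commutators gain one order. The Hamiltonian again remains of order two.

(iii) We remove the diagonal terms with nonzero harmonic. The generators are diagonal and of order two. They commute with the quadratic Hamiltonian, which remains diagonal and of order two.

No divisor vanishes, by Lemma~\ref{l:pell}. We are left with $h(I)+\sum\mu_\al(I)|v_\al|^2$, where $\mu_\al(I)$ has the form \eqref{mu}.

The $\ell_i$ are odd. By the antipodal symmetry, a term linear in $\zeta$ therefore changes the parity of the level. Hence the generators in (iii) are at least quadratic in $\zeta$. On levels $O(K)$, the three kinds of generators have operator norms
\begin{equation}\label{gen}
O(|\zeta|),\qquad O(K|\zeta|),\qquad O(K^2|\zeta|^2).
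\end{equation}
All of these are bounded on $\DD$.

\medskip
\emph{Step 3: Terms of degree $d=3,\dots,R_1$ in $v$.} For each $d$ in turn, we remove the monomials covered by Lemma~\ref{l:div}. We divide by the divisor $D(I)$ formed with the frequencies $\nabla h(I)$ and $\mu_\al(I)$. Then all new terms have degree greater than $d$ in $v$.

If the levels of the monomial are at most $k\lesssim K$, then $|D(I)-D_0|\lesssim c^2k^2K^{-2}$ on $\DD$. Since $c$ and $\theta$ are small, $|D(I)|\geq|D_0|/2$ in both cases of Lemma~\ref{l:div}. There are $O(K^2)$ modes of level $O(K)$, and a $\zeta$ derivative costs $O(K)$ by Cauchy's estimate. By induction on $d$, after decreasing $c$, the coefficients of the generators are $O(\ka^C)$ for $|\zeta|<c/K$. The exponent depends only on $R_1$. This step gives b) and c).

\medskip
\emph{Step 4: Bounds.} The coefficients of $\Psi$, $\Phi$ and $Z$ can be computed in the finite dimensional space of levels at most $(R+1)K'$. There, by \eqref{gen} and the choice of $C_0$, the flows of all generators are holomorphic on $\DD$ and map it into a fixed multiple of $\DD$. Cauchy's estimates and the Schwarz lemma give a).
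\end{proof}

\subsection{The normal form for true solutions}
The tuning actions have to be controlled more accurately than the other variables. This is the purpose of the last part of the next proposition.

\begin{prop}\label{p:true}
Let $u$ solve \eqref{ham}, with $|\zeta|\lesssim\ep$, $\|v\|\lesssim\be$ and $\|u\|_{H^s}\lesssim1$. Let $w=\Phi(u)$. Then
\begin{equation}\label{true}
i\partial_tw_\al=\frac{\partial Z}{\partial\bar w_\al}+O(\ka^CK^{-2s})\ \ \text{if }k_\al\leq K,\qquad
w_\al=O(\ka^CK^{-s})\ \ \text{if }k_\al>K .
\end{equation}
Moreover, there is a function $\tilde I(u)=I(w)+O(\ka^CK^{-2s})$ such that
\begin{equation}\label{true-I}
\partial_t\tilde I=(dI\cdot X_Z)(w)+O(\ka^C\be K^{-2s}).
\end{equation}
\end{prop}

\begin{proof}
By interpolation $\|v\|_{H^6}\lesssim j^7\be$. So for large $s$ we have $u\in O(j^{-1/4})\DD$. Write $u=u^\flat+u^\sharp$, where $u^\sharp$ contains the levels above $K$. Then $\|u^\sharp\|_{H^6}\lesssim K^{6-s}$.

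The map $E=D\Phi\,X_H-X_Z\circ\Phi$ is holomorphic and $O(\ka^C)$ on $\DD$. The truncations do not affect monomials of degree at most $R$ whose levels are at most $RK$, so these are absent from $E$. By (S1), if $k_\al\leq K$, then every monomial of $E_\al$ of degree at most $R$ has two factors from $u^\sharp$. We expand $E_\al$ to first order in $u^\sharp$ and apply the Schwarz lemma to the first two terms. This gives
\[
|E_\al(u)|\lesssim\ka^C\big(j^{-R/4}+\|u^\sharp\|_{H^6}^2\big),
\]
which is the first bound in \eqref{true}. If $k_\al>K$, then every monomial of $\Phi_\al$ has a factor of level above $K/R$. This gives the second bound.

Next we compose $I$ with the formal inverse transformation, without any restriction on the levels. Let $\mathcal J$ be the part which is quadratic in $v$ and has degree at most $R+1$. It comes only from Step 2, and is obtained from $I$ by applying the generators (iii), then (ii), then (i). By the same count of orders as in Step 2, its coefficients are banded operators of order two. Let $\mathcal J'$ be the sum of the monomials of $\mathcal J$ which contain a level above $K'$. We set
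\[
\tilde I=I\circ\Phi+\mathcal J' .
\]
Clearly $\mathcal J'(u)=O(\ka^CK^{-2s})$.

The function $E'=d\tilde I\cdot X_H-(dI\cdot X_Z)\circ\Phi$ is holomorphic and $O(\ka^C)$ on $\DD$. As before, its monomials of degree at most $R$ have two factors from $u^\sharp$. The formal normal form conserves $I$ up to cubic terms in $v$, and $\tilde I$ contains the whole of $\mathcal J$. Hence these monomials also have a third factor from $v$. It follows that
\[
|E'|\lesssim\ka^C\big(j^{-R/4}+\|v\|_{H^6}\|u^\sharp\|_{H^6}^2\big),
\]
which is \eqref{true-I}.
\end{proof}

\section{The frequency shifts}\label{s:shift}

Here we compute the operators $A_\ell$ to leading order, and show that they provide enough independent parameters.

Let $X$, $X_\perp$, $V$ be the standard frame on the unit cosphere bundle of $\Sp$. Thus $X$ is the geodesic field, $V$ rotates the fibers, $[V,X]=X_\perp$ and $[X,X_\perp]=V$. We write $\av\cdot$ for the average along the great circle with pole $\bn$. If $Y$ is an odd function on $\Sp$, then $X_\perp Y$ has only even Fourier modes on that circle. Let $\mathcal G$ multiply the $m$-th Fourier mode by $(m^2-1)^{-1}$.

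\begin{lemma}\label{l:shift}
There is a polynomial $c_\ell$ of degree at most $\ell$ such that
\[
(A_\ell Y_{km},Y_{km})=k^2c_\ell(m^2/k^2)+O(k).
\]
With $Y=Y_{\ell0}$ and $\sigma=\sigma_\ell$, it is given by
\begin{equation}\label{c-ell}
c_\ell(\bn_3^2)=-(\sigma^2+\sigma^{-2})T_0+\sigma^{-2}\Big(T_1-4N_\ell T_2+\frac1{2\pi}\Big),
\end{equation}
where
\[
T_0=\av{(XY)^2},\qquad T_1=\av{X_\perp Y\cdot\mathcal GX_\perp Y},\qquad T_2=\av{(-\Delta-2)^{-1}\Pi Y^2}.
\]
\end{lemma}

\begin{proof}
The second variation of the area has principal symbol $|\xi|_g^2$ on normal fields, and $p_*$ only adds terms of lower order. By \eqref{sympl}, the principal symbol of the linearized flow at $\Theta(\zeta)$ has eigenvalues $\pm i|\xi|_g^2$. The reduction (i) conjugates this symbol. So it leaves the scalar symbol
\[
|\xi|_g^2=|\xi|^2\big(1-2q_1+5q_1^2-2q_2-(Xq_1)^2-(Xp_1)^2\big)+O(\zeta^3),
\]
where $(q_d,p_d)$ is the part of $\Theta(\zeta)$ of degree $d$.

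The first generator in (ii) has principal symbol $|\xi|S$, with $XS=-q_1$. It adds to the second order term the expression
\[
\tfrac12\{|\xi|S,-2q_1|\xi|^2\}=-|\xi|^2\big(S\,Xq_1-2q_1XS+VS\,X_\perp q_1\big).
\]
The commutation relations give $(X^2+1)VS=X_\perp q_1$. Hence the average of the full second order symbol is $|\xi|^2$ times
\begin{equation}\label{second}
\av{2q_1^2-2q_2-(Xq_1)^2-(Xp_1)^2+X_\perp q_1\cdot\mathcal GX_\perp q_1}.
\end{equation}

The reduction (iii) averages \eqref{second} over the phases of $\zeta$, so we may consider one tuning mode at a time. The phase averages of $q_1^2$ and $p_1^2$ are $\sigma^{-2}I_\ell Y^2$ and $\sigma^2I_\ell Y^2$. On the formal invariant torus, $\partial_tp$ has zero average. By \eqref{H23}, the average $\bar q_2$ therefore solves
\[
(-\Delta-2)\bar q_2=-\sigma^{-2}I_\ell\,\Pi\big((4-2\lambda_\ell)Y^2+\Delta Y^2\big).
\]
Thus $\bar q_2=\sigma^{-2}I_\ell\big(\Pi Y^2+2N_\ell(-\Delta-2)^{-1}\Pi Y^2\big)$. Since $\Pi Y^2=Y^2-1/(4\pi)$, we obtain \eqref{c-ell}.

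The right hand side of \eqref{c-ell} is an equivariant quadratic expression in $Y\in E_\ell$, and it is even and zonal in $\bn$. So it is a polynomial of degree at most $\ell$ in $\bn_3^2$. Now we apply \eqref{diag}.
\end{proof}

We set
\[
Q_\ell(x)=\frac{c_\ell(x)-c_\ell(0)}x .
\]

\begin{prop}\label{p:Q}
For all large odd $\ell$ we have
\begin{equation}\label{Qprop}
Q_\ell'(0)<0,\qquad0<Q_\ell(x)<Q_\ell(0)\quad\text{for }0<x\leq1 .
\end{equation}
For every $n$ there are arbitrarily large primes $\ell_1,\dots,\ell_n$ for which the matrix $(Q_{\ell_i}^{(d)}(0))_{1\leq i,d\leq n}$ is invertible.
\end{prop}

\begin{proof}
In this proof the limits are taken as $\ell\to\infty$, and all constants are absolute. Write $\bn_3=\sin(y/\ell)$. For $0\leq y\leq\pi\ell/2$, the number $y/\ell$ is the distance from the circle to the north pole. Set
\[
f_\ell(y)=\ell^{-2}\big(c_\ell(\sin^2(y/\ell))-c_\ell(0)\big).
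\]

\emph{Step 1: The terms $T_1$ and $T_2$.} We expand $Y$ by the addition theorem, in coordinates in which the circle is the equator. On the equator, the normal derivatives of the normalized harmonics $Y_{\ell m}$ are $O(\ell)$. Hence
\[
|T_1|\lesssim\ell\sum_m(1+m^2)^{-1}|Y_{\ell m}(e)|^2,
\]
where $e$ is a point of latitude $y/\ell$. This is always $O(\ell^2)$, because $\sum|Y_{\ell m}(e)|^2\lesssim\ell$. For fixed $y$ it is $O(\ell)$, because then $Y_{\ell m}(e)=O(1)$ for $|m|\leq\ell/2$.

The kernel of $(-\Delta-2)^{-1}\Pi$ has a logarithmic singularity. Its average over a great circle is therefore a continuous function of $\bn$ and of the other variable. Since $\int Y^2=1$, the functions $T_2$ are bounded and equicontinuous. Thus the contributions of $T_1$ and $T_2$ to $f_\ell$ are uniformly bounded and tend to zero pointwise.

\medskip
\emph{Step 2: The main term.} Let $\vartheta$ be the colatitude. By Clairaut's relation,
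\[
F_\ell(y):=\frac{T_0(0)-T_0(y)}{\ell^2}
=\frac2{\pi\ell^2}\int_0^{\pi/2}|Y'(\vartheta)|^2\Big[1-\Big(1-\frac{\sin^2(y/\ell)}{\sin^2\vartheta}\Big)_+^{1/2}\Big]d\vartheta .
\]
This is increasing on $[0,\pi\ell/2]$. The classical estimates for Legendre polynomials \cite{Sz} give $|Y'(t/\ell)|^2\lesssim\ell^3/(1+t)$ and $\ell^{-3}|Y'(t/\ell)|^2\to J_1(t)^2/(2\pi)$. Therefore $F_\ell(y)\lesssim\log(2+y)$, and
\[
F_\ell(y)\to F(y)=\pi^{-2}\int_0^\infty J_1(t)^2\big[1-(1-y^2/t^2)_+^{1/2}\big]dt .
\]
The function $F$ is positive for $y>0$ and tends to infinity. We use the formulas of Neumann and Sonine \cite{Wa},
\[
J_1(t)^2=\frac2\pi\int_0^{\pi/2}J_2(2t\cos\phi)\,d\phi,\qquad
\int_y^\infty\frac{yJ_2(at)\,dt}{t\sqrt{t^2-y^2}}=\mathsf s(ay),
\]
where $\mathsf s(t)=(\sin t-t\cos t)/t^2$. They give
\[
F'(y)=\frac2{\pi^3}\int_0^{\pi/2}\mathsf s(2y\cos\phi)\,d\phi .
\]
Hence $F(y)=\sum_{d\geq0}(-1)^de_dy^{2d+2}$ with all $e_d>0$. Since $\mathsf s(t)<t/3$ for $t>0$, we also have $F(y)<e_0y^2$.

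\medskip
\emph{Step 3: Conclusion.} The $f_\ell$ are entire functions of exponential type at most two, and they are uniformly $O(\log(2+|y|))$ on $\R$. So they are locally uniformly bounded in $\mathbb C$, and they converge to $2F$ locally uniformly. Equivalently,
\[
\ell^{-4}Q_\ell(x/\ell^2)\to2\sum_{d\geq0}(-1)^de_dx^d
\]
locally uniformly in $\mathbb C$. This gives \eqref{Qprop} in any fixed range $y\leq y_0$.

For $y\geq y_0$ with $y_0$ large, Steps 1 and 2 show that $0<f_\ell(y)\lesssim\log y$. In that range $0<\ell^{-4}Q_\ell\lesssim y^{-2}\log y$, which completes the proof of \eqref{Qprop}.

Finally, we take primes with $\ell_i/\ell_1\to i$. After rescaling its rows and columns, the matrix $(Q^{(d)}_{\ell_i}(0))$ converges to the Vandermonde matrix $(i^{2d})$.
\end{proof}

From now on $\ell_1,\dots,\ell_n$ are fixed as in this proposition.

\section{The resonant chain}\label{s:chain}

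\subsection{The limiting geometry}
Let $n\geq100G^4$. We choose numbers $A_{-1}<\dots<A_{n+1}$ with $A_n=1$, weights $J_\ell\in(\frac12,2)$, and small numbers $\chi,\dd>0$. We write
\[
B_i^2=A_{i+1}^2-A_i^2,\qquad x_i=\chi^2/A_i^2,\qquad Q=\sum_\ell J_\ell Q_\ell .
\]
The function $Q$ also satisfies \eqref{Qprop}.

\begin{lemma}\label{l:geom}
These numbers can be chosen, with $\chi$ arbitrarily small and $\dd=O(\chi^2)$, so that:
\begin{itemize}
\item[a)] $1/(2G)\leq A_{-1}<A_0\leq2/G$, the $B_i$ are distinct, and $c_G/n\leq B_i^2\leq2G^2/n$.
\item[b)] $Q(x_{i+1})-Q(x_i)=\dd$ for $-1\leq i\leq n$.
\item[c)] The matrix $(Q_\ell(x_{i+1})-Q_\ell(x_i))_{\ell,\,0\leq i<n}$ is invertible.
\item[d)] For $0\leq i<n$ we have $A_i/A_{i+1}=(1-\tau_i^2)/(1+\tau_i^2)$, where $\tau_i>0$ is a fraction with even numerator and odd denominator.
\item[e)] The numbers $(A_i^2-\chi^2)^{-1/2}$, $0\leq i\leq n$, are rationally independent. The angles $\phi_i$ defined by $\cos^2\phi_i=(A_i^2-\chi^2)/(A_{i+1}^2-\chi^2)$, $0\leq i<n$, are irrational multiples of $\pi$.
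\end{itemize}
\end{lemma}

\begin{proof}
First take $J_\ell=1$ and $A_0=1/G$. Since $Q'(0)<0$, for small $\chi$ condition b) determines $\dd$ and the other $A_i$. As $\chi\to0$ we have
\[
A_i^{-2}\to G^2-i(G^2-1)/n .
\]
In this limit $B_i^2=A_i^2A_{i+1}^2(G^2-1)/n$, which is strictly increasing in $i$. This gives a). Passing to divided differences, c) follows for small $\chi$ from Proposition~\ref{p:Q}.

Now we perturb $A_0,\dots,A_{n-1}$ slightly to get d). Then we perturb $\chi$ to get e), which fails only for countably many values. By c), a small change of $J$, $A_{-1}$ and $A_{n+1}$ restores b).
\end{proof}

\subsection{The integer chain}
Let $\mathsf C_i=A_i/A_{i+1}$ and $\mathsf S_i=B_i/A_{i+1}$ for $0\leq i<n$. By d), these are fractions with odd denominators, and $\mathsf C_i\equiv1$, $\mathsf S_i\equiv0$ modulo $4$.

By Dirichlet's theorem there are arbitrarily large $j$, with $j/2$ prime, such that $2j+1$ is divisible by the product of these denominators. We choose $\ka\approx j^{1/\theta}$ so that $2\ka+1$ is divisible by it too. Starting from $k_n=\ka$, we define
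\[
\begin{pmatrix}2k_i+1\\2k_i'+1\end{pmatrix}=
\begin{pmatrix}\mathsf C_i&-\mathsf S_i\\ \mathsf S_i&\mathsf C_i\end{pmatrix}
\begin{pmatrix}2k_{i+1}+1\\2j+1\end{pmatrix}.
\]
Then $k_i$ and $k_i'$ are integers, $k_i+k_i'+k_{i+1}$ is even, $k_i/\ka\to A_i$ and $k_i'/\ka\to B_i$. Since $4N_k=(2k+1)^2-5$ and the matrix is a rotation,
\begin{equation}\label{integer}
N_{k_{i+1}}+N_j=N_{k_i}+N_{k_i'} .
\end{equation}
The signal and pump modes are
\[
a_i=(k_i,M),\quad0\leq i\leq n,\qquad\qquad b_i=(k_i',0),\quad0\leq i<n .
\]
We call these the \emph{excited} modes. It remains to choose $M$.

\subsection{The coupling coefficients}
We say that modes $a=(k,M)$, $b=(k',0)$, $c=(k'',M)$ are \emph{near the link $i$}, where $-1\leq i<n$, if
\[
(k,k',k'')/\ka\to(A_i,B_i,A_{i+1}).
\]

\begin{lemma}\label{l:3j}
Near each link we have $|\int Y_aY_bY_c|\lesssim\ka^{-1/2}$. Moreover, $M=\chi\ka+o(\ka)$ can be chosen so that
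\begin{gather}
\frac{c_G}n\leq\ka^{1/2}\Big|\int Y_{a_i}Y_{b_i}Y_{a_{i+1}}\Big|\leq C_Gn,\qquad0\leq i<n,\label{overlap}\\
(-1)^i\cos\big((j+\tfrac12)\arcsin(M/k_i)\big)\geq\tfrac12,\qquad0\leq i\leq n.\label{phase}
\end{gather}
\end{lemma}

\begin{proof}
The integral vanishes unless $k+k'+k''$ is even. In that case, Gaunt's formula \cite{Ed} gives
\[
\Big|\int Y_aY_bY_c\Big|=\Big(\frac{(2k+1)(2k'+1)(2k''+1)}{4\pi}\Big)^{1/2}|y_0y_M|,\qquad
y_m=(-1)^m\begin{pmatrix}k&k'&k''\\m&0&-m\end{pmatrix},
\]
and $y_{-m}=y_m$. The limiting triangle has a right angle, so the closed formula for $y_0$ and Stirling's formula give $y_0^2=(1+o(1))/(\pi kk')$. These $3j$ symbols satisfy the recurrence \cite{SG}
\[
\mathsf c_{m+1}y_{m+1}+\mathsf c_my_{m-1}=(\lambda_k+\lambda_{k''}-\lambda_{k'}-2m^2)y_m,
\]
where $\mathsf c_m^2=(k-m+1)(k+m)(k''-m+1)(k''+m)$. For $0\leq m\leq2\chi\ka$ it takes the form
\[
y_{m+1}+y_{m-1}=2\cos\phi(m/\ka)\,y_m+O(\ka^{-1})(|y_m|+|y_{m-1}|).
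\]
Here $\phi$ is uniformly smooth, stays away from $0$ and $\pi$, and satisfies $\phi(\chi)\to\phi_i$. These bounds are uniform for small $\chi$.

In each step, the positive form $y_m^2+y_{m+1}^2-2\cos\phi(m/\ka)y_my_{m+1}$ changes by a factor $1+O(\ka^{-1})$. At $m=0$ it equals $(1+o(1))y_0^2\sin^2\phi(0)$. Take $\chi$ small. For $M_0=\chi\ka+o(\ka)$ and bounded $r$, we conclude that
\begin{equation}\label{wkb}
y_{M_0+r}=y_0\big(\mathsf e\cos(\psi+r\phi_i)+o(1)\big),
\end{equation}
where $\mathsf e\in[\frac12,2]$ and $\psi$ do not depend on $r$. This proves the upper bounds.

Now take $M_0=\lfloor\chi\ka+t\ka/j\rfloor$ with $t$ bounded. The phases in \eqref{phase} equal their values at $t=0$ plus $t(A_i^2-\chi^2)^{-1/2}+o(1)$. By Lemma~\ref{l:geom}~e) and Kronecker's theorem, we can choose $t$ so that all left hand sides in \eqref{phase} exceed $3/4$.

Finally, let $M=M_0+r$, with $r$ in a long but fixed interval. This changes those phases by $o(1)$. For each $i$, by equidistribution, the cosine in \eqref{wkb} has modulus less than $1/(2n)$ for a proportion less than $1/n$ of these $r$. So some $r$ works for all $i$.
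\end{proof}

Set $g=\ka^{7/2}j^{-5/2}$.

\begin{prop}\label{p:coupling}
Let $a,b,c$ be near a link, with $N_{k''}+N_j=N_k+N_{k'}$. Let $\Gamma(\zeta)$ be the coefficient of $z_az_b\bar z_c\bar\rho$ in $Z_4$. Then for $|\zeta|\lesssim\ep$,
\[
|\Gamma(\zeta)|\lesssim g,\qquad\Gamma(\zeta)=\Gamma(0)+o(g).
\]
If $(a,b,c)=(a_i,b_i,a_{i+1})$, then $c_Gn^{-1}g\leq|\Gamma(0)|\leq C_Gng$.
\end{prop}

\begin{proof}
Only levels $O(\ka)$ enter the computation of $\Gamma$. So \eqref{gen} holds with $\ka$ in place of $K$, and we can work on the larger polydisc $|\zeta|\ll1/\ka$. We will show that $|\Gamma|\lesssim g$ there. Since $\ep\ka\to0$, the Schwarz lemma then gives the second bound.

\medskip
\emph{Step 1: Cubic and quartic coefficients.} Consider the Hamiltonian after Step 2 of Proposition~\ref{p:nf}. Its cubic coefficients at large levels are third derivatives of the original Hamiltonian at $\Theta(\zeta)$, composed with $U(\zeta)$. The same holds, with the fourth derivative, for the coefficient of $z_az_b\bar z_c\bar\rho$. Indeed, the other quartic terms are products of two banded quadratic forms, and cannot contain this monomial.

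These derivatives are sums of products of integrals over $\Sp$. Consider three modes whose levels are within $O(j)$ of those of $a,b,c$. These levels and $j$ are separated by distances $\gtrsim\ka$. So the three modes, and the bridge if present, must lie in the same integral.

The integrand is a polynomial in the functions and the scalar products of their gradients. We expand products with the zonal factors of low level in spherical harmonics, and we use the identity $2\nabla f\cdot\nabla f'=\Delta(ff')-f\Delta f'-f'\Delta f$. This reduces the integral to triple integrals near the link, to which Lemma~\ref{l:3j} applies. Each mode carries at most one derivative. By \eqref{H23}, a cubic term with three derivatives also carries a factor $\zeta$. We obtain the following bounds:
\begin{itemize}
\item the cubic coefficients of three such modes are $O(\ka^{3/2})$;
\item the coefficient of $z_az_b\bar z_c\bar\rho$ is $O(\ka^{5/2}j^C)$.
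\end{itemize}
Also, the cubic coefficients with one bridge factor are $O(\ka^2j^C)$. They are matrix elements of a second order operator whose symbol seminorms are $O(j^C)$.

\medskip
\emph{Step 2: Diagonal coefficients.} For $\al\in\{a,b,c\}$, let $f_\al(\zeta)$ be the coefficient of $\bar\rho|z_\al|^2$. The generators (iii) do not change diagonal matrix elements. The generators (i) have order zero, and the commutators with the generators (ii) gain one order. The action of $U(\zeta)$ on the bridge is $1+O(|\zeta|j^C)$. Hence
\[
f_\al(\zeta)=f_\al(0)+O(|\zeta|\ka^2j^C)=f_\al(0)+O(\ka j^C).
\]
By \eqref{H23}, \eqref{diag} and the Funk-Hecke formula, for $\al=(k,m)$ we have
\[
f_\al(0)=-\sqrt2\,k^2\Big(\frac{2j+1}{4\pi}\Big)^{1/2}P_j(0)P_j(m/k)+O(\ka j^C).
\]
Recall that $j$ is even, and put $m/k=\sin\psi$. Laplace's asymptotic formula \cite{Sz} gives
\begin{equation}\label{f}
f_\al(\zeta)=-2\pi^{-3/2}k^2j^{-1/2}\Big(\frac{\cos((j+\frac12)\psi)}{\sqrt{\cos\psi}}+o(1)\Big).
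\end{equation}

\emph{Step 3: The bracket.} Step 3 of Proposition~\ref{p:nf} removes all terms which are cubic in $v$. So $\Gamma$ is the quartic coefficient above, plus half the bracket in $v$ of the cubic part with its generator.

In this bracket, $\bar\rho$ and one of $a,b,c$ occur in one monomial, and the other two modes occur in a second monomial. The two monomials share an intermediate mode, for which there are $O(j)$ choices. Their divisors have sum $O(1)$. Both divisors have size $\gtrsim\ka$, unless the first monomial is $\bar\rho|z_\al|^2$, in which case they are $\pm\om_j+O(1)$. Let $C_{abc}$ be the coefficient of $z_az_b\bar z_c$. Then
\[
\Gamma=C_{abc}\,\frac{f_c-f_a-f_b}{\om_j}+O(\ka^{5/2}j^C)+o(g),
\]
with the right hand side truncated in its degree in $\zeta$. Since $\theta$ is small, this is $O(g)$.

By \eqref{H23}, $C_{abc}(0)=-(\sqrt2+o(1))k''^2\int Y_aY_bY_c$. For the actual links, \eqref{phase} and \eqref{f} show that $f_c$ and $f_a$ have opposite signs and dominate $f_b$. Together with \eqref{overlap}, this gives the last claim.
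\end{proof}

\subsection{Tuning the resonances}
Let $\varpi=1/(2N_j)$. We evaluate all frequencies at
\[
|\rho|=\be,\qquad I_\ell=\frac{\varpi J'_\ell}{\dd M^2}\approx\ep^2,
\]
where $J'$ is close to $J$. Set $\varsigma=\sum I_\ell c_\ell(0)$. By \eqref{freq}, \eqref{mu} and Lemma~\ref{l:shift}, for $\ka^{1/2}\lesssim k\lesssim\ka$ we have
\begin{equation}\label{mu2}
\begin{gathered}
\mu_{(k,m)}=(1+\varsigma)N_k+\frac\varpi\dd W_{(k,m)}+o(\varpi),\qquad
W_{(k,m)}=\frac{m^2}{M^2}\sum_\ell J'_\ell Q_\ell\Big(\frac{m^2}{k^2}\Big),\\
\mu_j=(1+\varsigma)N_j-\varpi+o(\varpi).
\end{gathered}
\end{equation}
Using \eqref{integer}, we get, uniformly in $J'$,
\[
\frac\dd\varpi\big(\mu_{a_{i+1}}+\mu_j-\mu_{a_i}-\mu_{b_i}\big)=\sum_\ell J'_\ell\big(Q_\ell(x_{i+1})-Q_\ell(x_i)\big)-\dd+o(1).
\]
By Lemma~\ref{l:geom}~b), c) and Brouwer's theorem, there is $J'=J+o(1)$ such that
\begin{equation}\label{exact}
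\mu_{a_{i+1}}+\mu_j=\mu_{a_i}+\mu_{b_i},\qquad0\leq i<n .
\end{equation}
We denote the corresponding actions by $I^*$. From now on all frequencies and divisors are those of \eqref{Z} at $(I^*,\be^2)$.

\begin{prop}[The resonant monomials]\label{p:res}
Let $\chi$ be small. Consider a monomial of $Z_4$ which has an excited factor, and whose divisor has modulus less than $\varpi^2$. Then, up to conjugation, it is of one of the following types:
\begin{itemize}
\item[(I)] $z_{a_i}z_{b_i}\bar z_{a_{i+1}}\bar\rho$, times a product of tuning actions;
\item[(II)] a monomial containing $z_\al\bar z_{\al'}$, where $\al$ and $\al'$ are not excited;
\item[(III)] $z_az_b\bar z_{a_{i+1}}\bar\rho$, times a product of tuning actions, where $a,b$ are not excited and $a,b,a_{i+1}$ are as in Proposition~\ref{p:coupling}.
\end{itemize}
\end{prop}

\begin{proof}
We argue along an arbitrary sequence $\ka\to\infty$, passing to subsequences when needed. Suppose that the monomial is not of type (II). Its divisor is small, so after conjugation its $z$ part is $\bar z_\al z_{\al'}z_{\al''}$ with $k_{\al'}\geq k_{\al''}$. Either $\al$ is excited, or both $\al'$ and $\al''$ are. In both cases $k_\al\approx k_{\al'}\approx\ka$, and all frequency shifts are $o(1)$.

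If $k_{\al''}$ were bounded, then $\om_{k_{\al''}}$ plus a combination of tuning frequencies would be an integer. This contradicts Lemma~\ref{l:pell}. Hence $k_{\al''}\to\infty$. The same lemma now shows that the harmonic is zero, and so
\begin{equation}\label{int2}
N_{k_\al}\pm N_j=N_{k_{\al'}}+N_{k_{\al''}},
\end{equation}
with the plus sign for $\bar\rho$. Since $k_{\al''}\neq j$, we have $k_\al\neq k_{\al'}$, and therefore $k_{\al''}\gtrsim\ka^{1/2}$. Thus \eqref{mu2} applies and gives
\begin{equation}\label{W}
W_\al=W_{\al'}+W_{\al''}\pm\dd+o(1).
\end{equation}
We have $W=0$ for zonal modes. For all other modes $W\geq Q_{\min}+o(1)$, where $Q_{\min}=\min_{[0,1]}Q$ is bounded below independently of $\chi$. In the following cases, $O(\chi^2)$ is uniform in $\chi$.

\medskip
\emph{Case 1: $\al$ is zonal.} Then \eqref{W} is impossible, because $0<\dd<Q_{\min}$.

\medskip
\emph{Case 2: None of the three modes is zonal.} If $\al'$ and $\al''$ are excited, then $m_\al=2M$ by (S2). So \eqref{W} reads $4Q(0)=2Q(0)+O(\chi^2)$, which is false.

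If $\al$ is excited, then $W_{\al'}\leq Q(0)+O(\chi^2)$. Hence $m_{\al'}/M$ is bounded independently of $\chi$. Since $k_{\al'}\geq k_\al/2$, it follows that $W_{\al'}\geq Q(0)-O(\chi^2)$. Then \eqref{W} gives $W_{\al''}=O(\chi^2)$, which is also false.

\medskip
\emph{Case 3: $\al$ is not zonal, and one of $\al',\al''$ is.} Call the zonal mode $b$ and the other one $a$. One of $a,\al$ is excited, so $m_a=m_\al=M$ by (S2). Let $x_a\geq x_\al$ be the limits of $M^2/k_a^2$ and $M^2/k_\al^2$. Then
\[
Q(x_\al)=Q(x_a)\pm\dd,
\]
and one of the two points is among $x_0,\dots,x_n$. By \eqref{Qprop}, for small $\chi$ both points lie in an interval near $0$ on which $Q$ is strictly decreasing. Hence the sign is plus, and $(x_a,x_\al)=(x_i,x_{i+1})$ for some $-1\leq i\leq n$. By \eqref{int2}, $k_b/\ka\to B_i$.

If only $\al$ is excited, the monomial has type (III). Otherwise two of the modes are excited. Since the $A_i$ are distinct and the $B_i$ are distinct, these are two of $a_i,b_i,a_{i+1}$, with $0\leq i<n$. Then \eqref{int2} determines the third mode, and the monomial has type (I).
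\end{proof}

\section{Instability in the good gauge}\label{s:growth}

In this section we combine the previous results and prove Theorem~\ref{t:gauge}. We work in the variables of Proposition~\ref{p:nf}. Along our solutions the preliminary change of variables alters Sobolev norms by $O(\ep^2)$, which is harmless since $\delta$ and $\Lambda$ are arbitrary.

\subsection{The model system}
Let $g\Gamma_i$ be the total coefficient of the $i$-th term of type (I), evaluated at $I^*$. By Proposition~\ref{p:coupling},
\[
c_G/n\leq|\Gamma_i|\leq\Gamma_*:=C_Gn .
\]
Consider the system
\begin{equation}\label{model}
i\sa_i'=\Gamma_{i-1}\sbb_{i-1}\sa_{i-1}+\overline{\Gamma_i\sbb_i}\,\sa_{i+1},\qquad
i\sbb_i'=\overline{\Gamma_i\sa_i}\,\sa_{i+1},
\end{equation}
where terms with indices out of range are omitted. Let $L=20\Lambda\Gamma_*$ and $\tau_0=\pi/(2L)$. We take the data
\[
\sa(0)=(3\Lambda,0,\dots,0),\qquad\Gamma_i\sbb_i(0)=L\sqrt{(i+1)(n-i)} .
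\]

If $\sbb$ is frozen at its initial value, the matrix in the first equation is $2L$ times the generator $J_x$ of the spin $n/2$ representation. In time $\tau_0$ it produces a rotation by $\pi$, which moves all of $\sa_0$ into $\sa_n$, as in \cite{CDEL}.

For the full system $|\sa|=3\Lambda$ is conserved. So $\Gamma_i\sbb_i$ changes by at most $9\Gamma_*^2\Lambda^2\tau_0$. By Duhamel's formula, the relative error in $\sa(\tau_0)$ is at most $18\Gamma_*^2\Lambda^2\tau_0^2<1/6$. Therefore
\begin{equation}\label{transfer}
|\sa_n(\tau_0)|\geq\tfrac52\Lambda .
\end{equation}

\subsection{The initial data}
Let $w^*$ have the components
\[
\zeta_\ell^*=\sqrt{I_\ell^*},\qquad\rho=\be,\qquad z_{a_i}=\eta\sa_i(0),\qquad z_{b_i}=\eta\sbb_i(0),
\]
and no others. Since $|\sbb_i(0)|\leq C_G\Lambda n^3$, Lemma~\ref{l:geom}~a) gives
\[
\|w^*\|_{H^s}\leq3\Lambda(2/G)^s+C_G\Lambda n^{7/2}(2G^2/n)^{s/2}+o(1).
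\]
We choose $G$, and then $n$, so that this is less than $\delta/2$.

Let $u(0)=\Psi(w^*)$. This is a finite sum of spherical harmonics. In $\Psi(w^*)-w^*$, the terms linear in $v$ have $H^s$ norm $O(j^{-1/4})$, by \eqref{near-id}. By (S1), the other terms have $H^s$ norm $O(\ka^C\be)$ if they contain a $z$ factor, and $O(\ka^C\be^2j^s)$ if they do not. Hence $\|u(0)\|_{H^s}<\delta$. As in the proof of Proposition~\ref{p:true}, we also have $\Phi(u(0))=w^*+O(\ka^C\eta^5)$.

\subsection{The bootstrap}
From here on $(\zeta,\rho,z)$ are the components of $w=\Phi(u)$. We write $z'$ for the part of $z$ which is not excited and has level at most $K$. Set
\[
T=\frac{\tau_0}{g\be\eta},\qquad\ee=\ka^Cj^{-s/2},
\]
where $C$ may increase from line to line. We take $s_0$ so large that $\ee=o(j^{-s/4})$. Let $T_*\leq T$ be maximal such that on $[0,T_*]$,
\begin{equation}\label{boot}
\|u\|_{H^s}\leq\Lambda,\qquad|\zeta(u)|\leq2|\zeta^*|,\qquad\|v(u)\|\leq2\be,\qquad\|z'\|\leq\eta j^{-s/4}.
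\end{equation}
By interpolation, these bounds give $\|u\|_{H^{s-1}}=o(1)$. So the solution is smooth and extends past $T_*$, by Lemma~\ref{l:local}.

If $\al$ is excited, then each monomial of $\Phi_\al$ has a factor of level $\gtrsim\ka$. Such a factor is $O(\eta)$. Together with \eqref{near-id}, this gives
\begin{equation}\label{compare}
z_\al=u_\al+O\big((j^{-1/4}+\ka^C\be)\eta\big)=u_\al+o(\eta).
\end{equation}
In particular $\|z\|\lesssim\eta$, by \eqref{true} and \eqref{boot}.

\medskip
\emph{Step 1: The tuning modes and the bridge.} The first two terms of \eqref{Z} conserve $I$ and $|\rho|^2$. Hence Proposition~\ref{p:true} gives
\[
|I-I^*|+\big||\rho|^2-\be^2\big|\lesssim\ka^CT\be K^{-2s}\lesssim\ee/T .
\]
So all frequencies stay within $O(\ee/T)$ of their tuned values. By \eqref{true},
\begin{equation}\label{background}
i\partial_t\zeta_\ell=\partial_{I_\ell}Z_0(I^*,\be^2)\zeta_\ell+O(\ee/T),\qquad
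i\partial_t\rho=\mu_j\rho+O(\be\ee/T).
\end{equation}
In particular $\rho=\be e^{-i\mu_jt}(1+o(1))$. With \eqref{near-id}, this improves the second and third bounds in \eqref{boot}.

\medskip
\emph{Step 2: Reduction to the resonant terms.} For $k_\al\leq K$, \eqref{Z} and \eqref{true} give
\begin{equation}\label{z-eq}
i\partial_tz_\al=\mu_\al z_\al+\frac{\partial Z_4}{\partial\bar z_\al}+O(\ee\eta/T).
\end{equation}
Here we used that $K^{-2s}$, $\be^2\eta^2$ and $\eta^3$ are all $O(\ee\eta/T)$. Two kinds of terms in $\partial Z_4/\partial\bar z_\al$ can be included in the error. Those with a factor of level above $K$ are $O(\ka^C\be\eta K^{-s})$. Those with two factors from $z'$ are $O(\ka^C\be\eta^2j^{-s/2})$. So only monomials of $Z_4$ with an excited factor and with levels at most $K$ remain.

Let $\mathfrak m$ be such a monomial, not of type (II), whose divisor $D$ satisfies $|D|\geq\varpi^2$. By \eqref{background} and \eqref{z-eq}, the function $f=\partial\mathfrak m/\partial\bar z_\al$ satisfies
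\[
i\partial_tf=(\mu_\al+D)f+O(\ka^C\be\eta^2/T).
\]
Replacing $z_\al$ by $z_\al-f/D$ therefore removes $f$ from \eqref{z-eq}. We do this for all such $\mathfrak m$. The new variable $\tilde z=z+O(\ka^C\be\eta^2)$ satisfies \eqref{z-eq} with only the types (I), (II) and (III) left in $Z_4$, by Proposition~\ref{p:res}.

\medskip
\emph{Step 3: The modes which are not excited.} Type (I) does not involve $\tilde z'$. Type (II) is a Hermitian form in $\tilde z'$, so it does not change $\|\tilde z'\|$. In type (III), for each $i$, the relation \eqref{int2} pairs every mode with at most one other mode. The coefficients are $O(g)$, by Proposition~\ref{p:coupling}. Hence
\[
\partial_t\|\tilde z'\|\lesssim g\be\eta\|\tilde z'\|+\ee\eta/T .
\]
Since $g\be\eta T=\tau_0$, Gronwall's inequality gives $\|z'\|\lesssim\ee\eta$. This improves the last bound in \eqref{boot}.

\medskip
\emph{Step 4: The transfer.} In the equations for the excited modes, types (II) and (III) are quadratic in $z'$ and belong to the error. Write
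\[
\tilde z_{a_i}=\eta e^{-i\mu_{a_i}t}\tilde\sa_i(\tau),\qquad
\tilde z_{b_i}=\eta e^{-i\mu_{b_i}t}\tilde\sbb_i(\tau),\qquad\tau=g\be\eta t .
\]
By \eqref{exact} and Step 1, $(\tilde\sa,\tilde\sbb)$ solves \eqref{model} up to errors $o(1)$ in the equations and in the data.

Suppose that $T_*=T$. Then \eqref{transfer} and \eqref{compare} give $|u_{a_n}(T)|\geq2\Lambda\ka^{-s}$. This contradicts \eqref{boot}, since $a_n$ has level $\ka$. Hence $T_*<T$. The last three bounds in \eqref{boot} have been improved, so we must have $\|u(T_*)\|_{H^s}=\Lambda$. This proves Theorem~\ref{t:gauge} on the interval $[0,T_*]$. \qed

\section{The reconstruction of the flow}\label{s:rec}

It remains to connect the system \eqref{ham} with the moving surfaces.

\subsection{The proof of Lemma~\ref{l:local}}
We use the following result of Song \cite[Theorem 1.1]{So}. A smooth immersion of a closed oriented surface in $\R^4$ generates a unique smooth solution of $\partial_tF=J\mathbf H$. Its lifespan is bounded below in terms of the area, an $L^p$ norm of $\mathbf H$ with $p$ slightly above two, and the $H^2$ norm of the second fundamental form. All of these are bounded when $u$ is small in $H^6$.

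Let $\Sigma_t$ be the solution which starts from the graph defined by $u(0)$. By the implicit function theorem, there is a unique smooth path $e(t)\in\R^4$ such that $\Sigma_t-e(t)$ is a small radial graph with $\int p=0$ and no $E_1$ component in $q$. The quantities $\int q$ and $\bP$ are conserved and translation invariant, so they remain zero. Thus $\Sigma_t-e(t)$ stays in the gauge of Section~\ref{s:gauge}, and it defines $u(t)$.

Its velocity is the Hamiltonian vector field of $\mathcal A$ plus a linear combination of those of $\int q$ and $\bP$. The differentials of the last two functions vanish on variations which preserve the gauge. On such variations, \eqref{sympl} is the canonical form in $(q,\Pi p)$. Hence $\partial_tu=X_H(u)$. The construction continues as long as $u$ is small in $H^6$, and the symmetries persist by uniqueness. \qed

\subsection{The proof of Theorem~\ref{t:main}}
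Up to signs, the linearization of $\mathring{\mathbf h}$ at the sphere is the traceless Hessian of $(q,p)$. For $f\in E_k$, the traceless Hessian has squared $L^2$ norm $\frac12\lambda_k(\lambda_k-2)\|f\|^2$. So it controls two derivatives on the range of $\Pi$. By Moser's inequalities, the nonlinear terms in $\mathring{\mathbf h}$ and in its covariant derivatives of order at most $s-2$ are $O(\|u\|_{H^6}\|u\|_{H^s})$ in $L^2$. Thus, when $\|u\|_{H^6}$ is small,
\[
\|\mathring{\mathbf h}\|_{H^{s-2}(\Sigma)}\approx\|u\|_{H^s}\approx\|(r-1,p)\|_{H^s},
\]
with constants depending only on $s$. The same holds with $s-1$ in place of $s$. Theorem~\ref{t:main} now follows from Theorem~\ref{t:gauge} and Lemma~\ref{l:local}, after decreasing $\delta$ and increasing $\Lambda$. \qed

\begin{thebibliography}{99}

\bibitem{AH} M. Aiki and M. Higaki, \emph{An Arnold-type stability analysis of vortex filaments}, arXiv:2610.29353.

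\bibitem{Al} F. Almgren, \emph{Optimal isoperimetric inequalities}, Indiana Univ. Math. J. 35 (1986).

\bibitem{BGMR} D. Bambusi, B. Gr\'ebert, A. Maspero and D. Robert, \emph{Growth of Sobolev norms for abstract linear Schr\"odinger equations}, J. Eur. Math. Soc. 23 (2021).

\bibitem{Bo} J. Bourgain, \emph{Problems in Hamiltonian PDE's}, Geom. Funct. Anal., Special Volume (2000).

\bibitem{CGIS} Y. Cacchi\`o, F. Giuliani, F. Iandoli and R. Scandone, \emph{Long time strong Sobolev instability for quasilinear NLS}, arXiv:2609.37593.

\bibitem{CDEL} M. Christandl, N. Datta, A. Ekert and A. Landahl, \emph{Perfect state transfer in quantum spin networks}, Phys. Rev. Lett. 92 (2004).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010).

\bibitem{De} J.-M. Delort, \emph{Quasi-linear perturbations of Hamiltonian Klein-Gordon equations on spheres}, Mem. Amer. Math. Soc. 234 (2015).

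\bibitem{Ed} A. R. Edmonds, \emph{Angular momentum in quantum mechanics}, Princeton University Press, 1957.

\bibitem{GG} F. Giuliani and M. Guardia, \emph{Sobolev norms explosion for the cubic NLS on irrational tori}, arXiv:2110.15845.

\bibitem{GHHMP} M. Guardia, Z. Hani, E. Haus, A. Maspero and M. Procesi, \emph{Strong nonlinear instability and growth of Sobolev norms near quasiperiodic finite-gap tori for the 2D cubic NLS equation}, arXiv:1810.03694.

\bibitem{HV} S. Haller and C. Vizman, \emph{Non-linear Grassmannians as coadjoint orbits}, Math. Ann. 329 (2004).

\bibitem{Ha} Z. Hani, \emph{Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations}, arXiv:1210.7509.

\bibitem{HLT} J. Huang, Z. Li and D. Tataru, \emph{Global regularity of skew mean curvature flow for small data in $d\geq4$ dimensions}, Int. Math. Res. Not. (2024).

\bibitem{HT1} J. Huang and D. Tataru, \emph{Local well-posedness of skew mean curvature flow for small data in $d\geq4$ dimensions}, arXiv:2101.00358.

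\bibitem{HT2} J. Huang and D. Tataru, \emph{Local well-posedness of the skew mean curvature flow for small data in $d\geq2$ dimensions}, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{HT3} J. Huang and D. Tataru, \emph{Local well-posedness of the skew mean curvature flow for large data}, arXiv:2512.21634.

\bibitem{Je} R. Jerrard, \emph{Vortex filament dynamics for Gross-Pitaevsky type equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002).

\bibitem{KM} C. Kehle and G. Moschidis, \emph{Weakly turbulent dynamics on Schwarzschild-AdS black hole spacetimes}, arXiv:2604.12118.

\bibitem{Kh} B. Khesin, \emph{Symplectic structures and dynamics on vortex membranes}, arXiv:1201.5914.

\bibitem{KY} B. Khesin and C. Yang, \emph{Higher-dimensional Euler fluids and Hasimoto transform: counterexamples and generalizations}, arXiv:1902.08834.

\bibitem{KP} S. Kuksin and J. P\"oschel, \emph{Invariant Cantor manifolds of quasi-periodic oscillations for a nonlinear Schr\"odinger equation}, Ann. of Math. 143 (1996).

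\bibitem{LMMT} B. Langella, A. Maspero, F. Murgante and S. Terracina, \emph{Transfer of energy for pure-gravity water waves with constant vorticity}, arXiv:2604.08343.

\bibitem{Li} Z. Li, \emph{Global and local theory of skew mean curvature flows}, arXiv:2010.14011.

\bibitem{MM} A. Maspero and F. Murgante, \emph{One dimensional energy cascades in a fractional quasilinear NLS}, arXiv:2408.01097.

\bibitem{SG} K. Schulten and R. Gordon, \emph{Exact recursive evaluation of $3j$- and $6j$-coefficients for quantum-mechanical coupling of angular momenta}, J. Math. Phys. 16 (1975).

\bibitem{SZZ1} J. Shao, Z. Zhang and Y. Zhou, \emph{Global well-posedness in the critical Besov space of the skew mean curvature flow in $\R^d$: $d\geq3$}, arXiv:2611.39286.

\bibitem{SZZ2} J. Shao, Z. Zhang and Y. Zhou, \emph{A sharp regularity threshold for the skew mean curvature flow of surfaces near a plane}, arXiv:2612.50586.

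\bibitem{Sh} B. Shashikanth, \emph{Vortex dynamics in $\R^4$}, J. Math. Phys. 53 (2012).

\bibitem{So} C. Song, \emph{Local existence and uniqueness of skew mean curvature flow}, arXiv:1904.03822.

\bibitem{SS} C. Song and J. Sun, \emph{Skew mean curvature flow}, arXiv:1502.04525.

\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Wa} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{We} A. Weinstein, \emph{Asymptotics of eigenvalue clusters for the Laplacian plus a potential}, Duke Math. J. 44 (1977).

\end{thebibliography}

\end{document}
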